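\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\ff}[1]{^{\underline{#1}}}

\begin{document}

\title{Koszul duality at numerical values of the deformation parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Deformation quantization; Koszul algebras; Koszul duality; Artin--Schelter regular algebras; Maurer--Cartan equation}

\begin{abstract}
We prove that a complex quadratic algebra at distance $\varepsilon$ from a polynomial algebra, with the correct dimension in degree three, is flat and satisfies Koszul duality in all weights up to a constant times $1/\varepsilon$. In an algebraic one-parameter family, duality can fail only where a certain rational function is an algebraic integer, and only in weights that grow with the conjugates of this integer. We do not settle whether it holds in all weights on a fixed neighbourhood of the polynomial algebra.
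\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}
A quadratic Poisson structure on a vector space $X$ deforms both $\mathrm S(X^*)$ and $\wedge(X)$ by Kontsevich's formality theorem \cite{K}. Calaque, Felder, Ferrario and Rossi \cite{CFFR} proved that these two deformations are Koszul dual, after Shoikhet \cite{Sh} had done so for Tamarkin's quantization. Both theorems concern formal series in $\hbar$. Here we ask how much survives when the deformation parameter is a number. The difficulty is that in weight $N$ the perturbation has size $N\hbar$ rather than $\hbar$, and that a weight-by-weight argument amplifies errors at every step.

We first formulate the problem, then state our results and say which part remains open.

\subsection{Koszul duality}\label{ss-koszul}
Fix $d\geq2$, and let $V=X^*$ have basis $x_1,\dots,x_d$ over a field $K$. The quadratic algebras near $S=\mathrm S(V)$ are the algebras $B_c=\mathrm T(V)/(r_{ij})$, with
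\begin{equation}\label{e-rel}
r_{ij}=x_ix_j-x_jx_i-\sum_{k\leq l}c_{ij}^{kl}\,x_kx_l,\qquad i<j.
\end{equation}
The quadratic dual $A_c$ of $B_c$ reduces to $\wedge(X)$ at $c=0$. We call $c$ {\em admissible} if $\dim(B_c)_3\geq\binom{d+2}3$. This is a closed algebraic condition, and the quantization of a quadratic Poisson structure is a formal arc of admissible points through $0$.

\begin{Def}\label{d-reg}
The point $c$ is {\em regular up to weight $N$} if, for $1\leq n\leq N$, the Koszul complex of $B_c$ is exact in weight $n$ and
\[
\dim(B_c)_n=\binom{n+d-1}{n},\qquad \dim(A_c)_n=\binom dn.
\]
It is {\em regular} if this holds for all $N$.
\end{Def}

Thus $c$ is regular when $A_c$ and $B_c$ are Koszul dual Koszul algebras with the undeformed Hilbert series. The numerical counterpart of \cite{CFFR,Sh} would be the following statement.

\begin{Conj}\label{c-open}
Over $\mathbb C$, every admissible $c$ sufficiently close to $0$ is regular.
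\end{Conj}

Drinfeld's deformation principle \cite{Dr}, \cite[Chapter 6]{PP} provides a neighbourhood for each $N$, with no control on its size. For general quadratic algebras, Koszulness cannot be tested in finitely many weights, even when the number of generators is fixed \cite{Roos}. Results for all weights are known in particular families, notably for Sklyanin algebras \cite{TV} and for the elliptic algebras of Feigin and Odesskii at non-torsion points \cite{CKS}. They use the special structure of those families.

\subsection{The semiclassical range}\label{ss-range}
Our main result applies to all admissible points. For $K=\mathbb C$, put $\|c\|=\sum|c_{ij}^{kl}|$.

\begin{Thm}\label{t-main}
There is a constant $\gamma>0$, depending only on $d$, such that every admissible $c$ with $N\|c\|\leq\gamma$ is regular up to weight $N$.
\end{Thm}

The direct quantitative form of Drinfeld's argument loses a constant factor in each weight, and so reaches only weights of order $\log(1/\|c\|)$. We treat all weights at once instead. We deform the multiplication operators $x_i$ on $S_{\leq N}$ to differential operators satisfying \eqref{e-rel}. In the language of \cite{CFFR}, we deform the brane $X$ itself. This amounts to a curved Maurer--Cartan equation, which we solve by Kuranishi's method \cite{Ku}. The contracting homotopy costs a factor $N$, but the commutator gains a factor $1/N$ in suitable norms. The only small parameter needed is therefore $N\|c\|$.

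Formal realizations of noncommutative coordinates by differential operators are well known, see e.g.\ \cite{KV}. What is added here is the estimate, uniform in $N$.

\subsection{One-parameter families}\label{ss-fam}
Over a non-archimedean field errors do not accumulate, and Drinfeld's argument gives regularity in all weights (Proposition~\ref{p-val}). Using all absolute values together, we obtain the following result.

\begin{Thm}\label{t-fam}
Let $Y$ be a smooth geometrically connected curve over a number field $K\subset\mathbb C$. Let $s\mapsto c(s)$ be a morphism over $K$ from $Y$ to the admissible locus, with $c(s_0)=0$ for some $s_0\in Y(K)$. There are a function $u\in K(Y)$ of degree $e\geq1$ and a constant $\gamma'>0$ such that, for $s\in Y(\mathbb C)\smallsetminus\{s_0\}$, the following holds.
\begin{itemize}
\item[$i)$] If $u(s)$ is not an algebraic integer, then $c(s)$ is regular, and $B_{c(s)}$ is a noetherian Artin--Schelter regular domain.
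\item[$ii)$] If $u(s)$ is an algebraic integer, then $c(s)$ is regular up to every weight $N\leq\gamma'\max|u'|^{1/e}$, where $u'$ runs over the conjugates of $u(s)$ over $K$.
\end{itemize}
In particular, the regular points of $Y(\overline{\mathbb Q})$ are dense in $Y(\mathbb C)$. If $Y$ has positive genus, only finitely many points over any given number field fail to be regular.
\end{Thm}

Avoiding a countable union of jumping loci by $p$-adic approximation is a familiar device in algebraic geometry, see \cite{MP}.

\begin{Exa}
Suppose that the $c_{ij}^{kl}(q)$ lie in $\mathbb Z[q,q^{-1}]$ and vanish at $q=1$, and that $c(q)$ is admissible for all $q\in\mathbb C^\times$. By Proposition~\ref{p-val}, $c(q)$ is regular unless $1/(q-1)$ is an algebraic integer. This covers all roots of unity of prime power order. Any other primitive $m$-th root of unity is conjugate to $\exp(2\pi\mathrm i/m)$, so Theorem~\ref{t-main} gives regularity up to a weight proportional to $m$.
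\end{Exa}

\subsection{What remains open}\label{ss-open}
These results fall short of Conjecture~\ref{c-open}. They do not exclude a sequence of admissible points tending to $0$ at which duality fails in ever larger weights. Remark~\ref{r-sharp} shows that our construction is optimal up to the value of the constant: beyond the range $N\|c\|=O(1)$, the generators cannot in general be realized as small perturbations of the $x_i$.

\subsection{Organization of the paper}
Section~\ref{s-not} fixes notation. Section~\ref{s-kos} reduces regularity up to weight $N$ to the existence of a module close to $S_{\leq N}$. Section~\ref{s-op} contains the estimates for differential operators, and Section~\ref{s-mc} constructs the module and proves Theorem~\ref{t-main}. Theorem~\ref{t-fam} is proved in Section~\ref{s-fam}.

\section{Notation and conventions}\label{s-not}
In Sections~\ref{s-kos}--\ref{s-mc} the ground field is $\mathbb C$, except in Subsection~\ref{ss-cx}, where it is arbitrary. The letter $C$ denotes constants depending only on $d$. A vector space with a given basis carries the corresponding $\ell^1$-norm, and $\|\cdot\|$ also denotes the operator norm. On $S$ we use the basis of monomials.

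We write $n\ff r=n(n-1)\cdots(n-r+1)$, and $a\ff b=\prod_ia_i\ff{b_i}$ for multi-indices. For multi-indices with non-negative entries we have $a\ff b\leq|a|\ff{|b|}$. Vandermonde's identity gives, for integers $n,r,s,l\geq0$,
\begin{equation}\label{e-vdm}
\sum_{j=0}^r\binom rj(s+l)\ff j\,n\ff{r+s-j}=n\ff s\,(n+l)\ff r,
\end{equation}
since $n\ff{r+s-j}=n\ff s(n-s)\ff{r-j}$.

\section{Koszul complexes and their perturbations}\label{s-kos}

\subsection{The Koszul complex}\label{ss-cx}
Write $B=B_c$, and let $R\subset V\otimes V$ be the span of the $r_{ij}$. The $r_{ij}$ are linearly independent unless a combination of them vanishes. This does not happen for small $c$, in either the archimedean or the non-archimedean sense, and we only use the constructions below for such $c$. Put $J_0=K$, $J_1=V$ and
\[
J_k=\bigcap_{a+b=k-2}V^{\otimes a}\otimes R\otimes V^{\otimes b},\qquad k\geq2.
\]
Then $J_k$ is dual to $(A_c)_k$. Since $\dim B_3=d^3-2d\binom d2+\dim J_3$, admissibility means that $\dim J_3\geq\binom d3$.

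The Koszul complex in weight $n$ is
\begin{equation}\label{e-kos}
0\to J_n\to J_{n-1}\otimes B_1\to\cdots\to J_1\otimes B_{n-1}\to B_n\to0.
\end{equation}
Its differential is the inclusion $J_k\subset J_{k-1}\otimes V$ followed by multiplication. For $n\geq2$, the definitions give
\begin{equation}\label{e-ends}
\begin{aligned}
B_n&=\mathrm{Coker}(J_2\otimes B_{n-2}\to J_1\otimes B_{n-1}),\\
J_n&=\mathrm{Ker}(J_{n-1}\otimes B_1\to J_{n-2}\otimes B_2).
\end{aligned}
\end{equation}

For $c=0$ we take the antisymmetrized monomials as a basis of $J_k$. Up to signs, \eqref{e-kos} is then the complex of polynomial differential forms of weight $n$, with contraction by the Euler field as differential. For $n\geq1$ it has a contracting homotopy of norm at most $1$, namely the de Rham differential divided by $n$.

\subsection{Two perturbation lemmata}

\begin{Lem}\label{l-exact}
Let $E\xrightarrow fF\xrightarrow gG$ be a complex of finite-dimensional normed spaces, with $f\sigma+\tau g=1_F$ for maps $\sigma,\tau$ of norm at most $1$. If $g'f'=0$ and $\|f'-f\|+\|g'-g\|<1$, then $\mathrm{Ker}\,g'=\mathrm{Im}\,f'$.
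\end{Lem}
\begin{proof}
The operator $f'\sigma+\tau g'$ is invertible and maps $\mathrm{Ker}\,g'$ into its subspace $\mathrm{Im}\,f'$. The two spaces therefore have the same dimension.
\end{proof}

\begin{Lem}\label{l-ker}
Fix a linear map $T$ of finite-dimensional normed spaces and a basis of its kernel. If $T'$ is close enough to $T$ and $\dim\mathrm{Ker}\,T'\geq\dim\mathrm{Ker}\,T$, then $\mathrm{Ker}\,T'$ has a basis at distance $O(\|T'-T\|)$ from the given one.
\end{Lem}
\begin{proof}
Choose a complement of $\mathrm{Ker}\,T$ and $\epsilon>0$ with $\|Tw\|\geq2\epsilon\|w\|$ on it. Assume $\|T'-T\|\leq\epsilon$, and decompose $z\in\mathrm{Ker}\,T'$ as $z_0+w$. From $Tw=(T-T')z$ we get $\epsilon\|w\|\leq\|T'-T\|\,\|z_0\|$. Hence $z\mapsto z_0$ is injective, and so bijective. Lift the given basis along this map.
\end{proof}

\subsection{A criterion for regularity}

\begin{Prop}\label{p-crit}
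There is $\eta_0>0$, depending only on $d$, with the following property. Let $\|c\|\leq\eta_0$, and let $X_i\colon S_{\leq N-1}\to S_{\leq N}$ be operators of degree one such that
\[
X_i1=x_i,\qquad\|X_i-x_i\|\leq\eta_0,\qquad r_{ij}(X)=0\ \text{on }S_{\leq N-2}.
\]
Then $c$ is regular up to weight $N$.
\end{Prop}
\begin{proof}
The $X_i$ make $S/S_{>N}$ a graded left $B$-module. Let $\psi_n\colon B_n\to S_n$ be the map $b\mapsto b\cdot1$. We prove the following statements by induction on $n\leq N$.
\begin{itemize}
\item[$a)$] The map $\psi_n$ is bijective, $\dim J_n=\binom dn$, and \eqref{e-kos} is exact.
\item[$b)$] There is a basis of $J_n$ in which the inclusion $J_n\subset J_{n-1}\otimes V$ is within $C\eta_0$ of the undeformed inclusion.
\end{itemize}
Statement $b)$ is empty for $n>d$. Its constant is thus enlarged at most $d$ times, and $\eta_0$ can be chosen independently of $N$.

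For $n=1$ both statements are clear, and $\psi_1$ is the identity. For $n=2$ take the basis $r_{ij}$. Lemma~\ref{l-exact}, applied to $V\otimes S_1\to S_2\to0$, shows that $\psi_2$ is surjective. It is then bijective, because $\dim B_2=\dim S_2$.

Let $n\geq3$, and consider the sequence
\begin{equation}\label{e-trunc}
J_{n-1}\otimes S_1\to\cdots\to J_1\otimes S_{n-1}\to S_n\to0
\end{equation}
defined by the $X_i$. It is a complex, since $r_{ij}(X)=0$. By $b)$ in lower weights, its differentials are within $C\eta_0$ of the undeformed ones, with $C$ independent of $n$. For small $\eta_0$, Lemma~\ref{l-exact} shows that it is exact at every term except the first.

The maps $\psi_m$ with $m<n$ identify all terms of \eqref{e-trunc} other than $S_n$ with those of \eqref{e-kos}. By \eqref{e-ends}, $\psi_n$ is bijective and $J_n$ is the kernel of the first map of \eqref{e-trunc}. Hence \eqref{e-kos} is exact, and its Euler characteristic gives $\dim J_n=\binom dn$. For $n\leq d$, Lemma~\ref{l-ker} applied to the first map of \eqref{e-trunc} gives $b)$.
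\end{proof}

\section{Differential operators}\label{s-op}
From now on we fix $N\geq4$.

\subsection{Two norms}
Let $D^k$ be the space of operators $S_{\leq N-k}\to S_{\leq N}$ of degree $k$. Composition gives maps $D^k\times D^l\to D^{k+l}$. Every $P\in D^k$ is a unique linear combination of monomials $x^a\partial^b$ with $|a|=|b|+k$ and $|b|\leq N-k$. Monomials of order $|b|>N-k$ act by zero.

Let $\alpha_r(P)$ be the sum of the absolute values of the coefficients of order $r$. We set
\[
|P|_0=\sum_r(N-k)\ff r\,\alpha_r(P),\qquad |P|_1=\sum_r(r+1)(N-k)\ff r\,\alpha_r(P).
\]
Then $\|P\|\leq|P|_0\leq|P|_1$ and $|x_i|_0=1$.

\begin{Lem}\label{l-prod}
For $P\in D^k$ and $Q\in D^l$, with $k,l\in\{1,2\}$,
\[
|PQ|_0\leq|P|_0\,|Q|_0,\qquad |[P,Q]|_0\leq\frac8N\,|P|_1\,|Q|_1.
\]
\end{Lem}
\begin{proof}
It suffices to treat $P=x^a\partial^b$ and $Q=x^{a'}\partial^{b'}$. Put $r=|b|$, $s=|b'|$ and $n=N-k-l$. By the Leibniz rule,
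\[
PQ=\sum_{\nu\leq b}\binom b\nu(a')\ff\nu\,x^{a+a'-\nu}\partial^{b+b'-\nu}.
\]
The terms with $|\nu|=j$ have order $r+s-j$, and their coefficients add up to at most $\binom rj(s+l)\ff j$. Identity \eqref{e-vdm} gives
\[
|PQ|_0\leq n\ff s(N-k)\ff r\leq|P|_0\,|Q|_0.
\]

The terms with $j=0$ cancel in the commutator, and $PQ$ has no other terms if $r=0$. For $r\geq1$, write $j=i+1$. We have
\[
\binom r{i+1}\leq r\binom{r-1}i,\qquad(s+l)\ff{i+1}=(s+l)(s+l-1)\ff i.
\]
Apply \eqref{e-vdm} with $r-1$ and $l-1$ in place of $r$ and $l$. The terms of $PQ$ with $j\geq1$ then contribute at most
\[
r(s+l)\,n\ff s\,(N-k-1)\ff{r-1}\leq\frac{r(s+l)}{N-k}\,|P|_0\,|Q|_0\leq\frac4N\,|P|_1\,|Q|_1,
\]
where we used $N-k\geq N/2$ and $s+l\leq2(s+1)$. The same bound holds for $QP$.
\end{proof}

\subsection{The deformation complex}
Let $\theta_1,\dots,\theta_d$ be anticommuting variables, and put $\mathfrak g^k=\wedge^k(\theta)\otimes D^k$. We extend both norms to $\mathfrak g^k$ by summing over the increasing monomials $\theta_I$. Define $\delta\colon\mathfrak g^k\to\mathfrak g^{k+1}$ and, for $k\geq1$, $h\colon\mathfrak g^k\to\mathfrak g^{k-1}$ by
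\[
\delta=\sum_i\theta_i\,[x_i,\bullet],\qquad
h(\theta_I\,x^a\partial^b)=-\frac1{|b|+k}\sum_i\frac{\partial\theta_I}{\partial\theta_i}\,x^a\partial^b\partial_i.
\]

\begin{Lem}\label{l-hom}
On $\mathfrak g^k$ we have $\delta h+h\delta=1$ for $k\geq1$, and $h^2=0$ for $k\geq2$. For $k\geq2$ and $P\in\mathfrak g^k$,
\[
|hP|_1\leq kN\,|P|_0.
\]
\end{Lem}
\begin{proof}
Replace $\partial_i$ by a commuting variable $\xi_i$, and $\theta_i$ by $\mathrm d\xi_i$. Then $-\delta$ is the de Rham differential in $\xi$, and $-h$ is contraction with the Euler field divided by $|b|+k$. Both preserve $|b|+k$, so they respect the truncation $|b|+k\leq N$. The two identities follow from Cartan's formula.

The image under $h$ of a monomial of order $r$ has $k$ terms. Each has degree $k-1$, order $r+1$ and coefficient $\pm1/(r+k)$. Its norm $|\cdot|_1$ is therefore
\[
\frac{k(r+2)}{r+k}\,(N-k+1)(N-k)\ff r\leq kN\,(N-k)\ff r.\qedhere
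\]
\end{proof}

\section{The Maurer--Cartan equation and the main result}\label{s-mc}

\subsection{The construction}
For $y=\sum\theta_iy_i\in\mathfrak g^1$, put $X_i=x_i+y_i$. The curvature of $y$ is
\[
F=\sum_{i<j}\theta_i\theta_j\,r_{ij}(X)=\delta y+\Phi(y),
\]
where
\[
\Phi(y)=\sum_{i<j}\theta_i\theta_j\Big([y_i,y_j]-\sum_{k\leq l}c_{ij}^{kl}X_kX_l\Big).
\]
We set $\eta=N\|c\|$. We first solve $hF=0$, which does not require admissibility.

\begin{Lem}\label{l-fix}
If $\eta\leq1/200$, there is $y\in\mathfrak g^1$ with $|y|_1\leq4\eta$, $y_i1=0$ and $hF=0$.
\end{Lem}
\begin{proof}
Put $\rho=4\eta\leq1/50$. On the ball $|y|_1\leq\rho$, Lemmata~\ref{l-prod} and~\ref{l-hom} give
\[
|h\Phi(y)|_1\leq2N\Big(\frac4N\rho^2+\|c\|(1+\rho)^2\Big)=8\rho^2+2\eta(1+\rho)^2\leq\rho.
\]
The same estimates bound the Lipschitz constant of $h\Phi$ on this ball by $16\rho+4\eta(1+\rho)<1$. Hence the equation $y=-h\Phi(y)$ has a solution in the ball.

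Elements of the image of $h$ have no term of order zero, so $y_i1=0$. Moreover $hy=0$, so $h\delta y=y$ and $hF=y+h\Phi(y)=0$.
\end{proof}

\subsection{Vanishing of the curvature}
Admissibility enters as a Bianchi identity.

\begin{Prop}\label{p-flat}
There is $\eta_1\in(0,1/200]$, depending only on $d$, such that the element $y$ of Lemma~\ref{l-fix} has $F=0$ whenever $c$ is admissible and $\eta\leq\eta_1$.
\end{Prop}
\begin{proof}
Consider the linear map
\[
T_c(\lambda,\mu)=\sum_{a<b}\sum_m\big(\lambda^{abm}\,x_m\otimes r_{ab}-\mu^{abm}\,r_{ab}\otimes x_m\big)\in V^{\otimes3}.
\]
It depends affinely on $c$, and its kernel is isomorphic to $J_3$. For $c=0$, the Jacobi identities for triples $i<j<k$ form a basis of the kernel. By admissibility and Lemma~\ref{l-ker}, each such triple gives an identity in $\mathrm T(V)$ of the form
\[
[x_i,r_{jk}]-[x_j,r_{ik}]+[x_k,r_{ij}]=\sum_{a<b}\sum_m\big(\kappa^{abm}x_mr_{ab}+\tilde\kappa^{abm}r_{ab}x_m\big),
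\]
where all $|\kappa^{abm}|$ and $|\tilde\kappa^{abm}|$ are at most $C\|c\|$.

Substitute $X$ for $x$, multiply by $\theta_i\theta_j\theta_k$, and sum over the triples. The left-hand side becomes $\delta F+\sum_i\theta_i[y_i,F]$. Since $|X_m|_0\leq2$, Lemma~\ref{l-prod} gives
\[
|\delta F|_0\leq\frac8N\,|y|_1\,|F|_1+C\|c\|\,|F|_0.
\]
From $hF=0$ and Lemma~\ref{l-hom} we get $F=h\delta F$. Therefore
\[
|F|_1\leq3N\,|\delta F|_0\leq(96+3C)\,\eta\,|F|_1.
\]
For $(96+3C)\eta<1$ this forces $F=0$.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Put $\gamma=\frac14\min(\eta_1,\eta_0/4)$. Replacing $N$ by $\max(N,4)$, we may assume that $N\geq4$ and $\eta\leq\min(\eta_1,\eta_0/4)$. Lemma~\ref{l-fix} and Proposition~\ref{p-flat} give operators $X_i$ that satisfy the relations, with $X_i1=x_i$ and $\|X_i-x_i\|\leq4\eta\leq\eta_0$. As $\|c\|\leq\eta_0$, Proposition~\ref{p-crit} applies.
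\end{proof}

\begin{Rem}\label{r-sharp}
The bound $\|X_i-x_i\|=O(N\|c\|)$ is optimal. Take $d=2$ and the relation $x_2x_1=qx_1x_2$, with $q=1-c\in(0,1)$. Suppose it is satisfied by operators with $\|X_i-x_i\|\leq\epsilon\leq1/2$. The $x_i$ are isometries, and $X_2^mX_1^m1=q^{m^2}X_1^mX_2^m1$ for $2m\leq N$. Hence
\[
(1-\epsilon)^{2m}\leq q^{m^2}(1+\epsilon)^{2m}.
\]
Taking $m=\lfloor N/2\rfloor$ gives $Nc\leq C\epsilon$. This limits the method and not the conclusion, since the quantum plane is regular.
\end{Rem}

\section{Non-archimedean deformations and algebraic families}\label{s-fam}

\subsection{Koszul duality over valued fields}
The next statement is Drinfeld's principle \cite{Dr} over a valuation ring, together with the usual lifting of ring-theoretic properties. We include a proof because the ring is neither noetherian nor of equal characteristic in general.

\begin{Prop}\label{p-val}
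Let $K$ carry a non-archimedean absolute value, and let $c$ be admissible with all $|c_{ij}^{kl}|<1$. Then $c$ is regular, and $B_c$ is a noetherian Artin--Schelter regular domain.
\end{Prop}
\begin{proof}
Let $(\mathcal O,\mathfrak m)$ be the valuation ring. Suppose that a complex $E\to F\to G$ of finite free $\mathcal O$-modules is exact modulo $\mathfrak m$. The ranks of the two maps can only drop under reduction, and their sum is at most $\mathrm{rk}\,F$. Hence neither rank drops. It follows that the complex is exact, that both maps have free cokernel, and that their kernels commute with reduction.

Let $\mathcal B$ be the $\mathcal O$-algebra defined by \eqref{e-rel}. Its reduction is a polynomial algebra. Let $\mathcal J_k$ be the module of integral tensors in $J_k$. It is a direct summand of $(\mathcal O^d)^{\otimes k}$, and its reduction lies in the span of the antisymmetrized monomials. The two coincide for $k\leq2$, and also for $k=3$ by admissibility. The modules $\mathcal B_m$ are free for $m\leq2$.

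Let $n\geq3$. Assume that $\mathcal B_m$ is free and $\mathcal J_m$ has rank $\binom dm$ for all $m<n$. The observation above applies to
\[
\mathcal J_3\otimes\mathcal B_{n-3}\to\mathcal J_2\otimes\mathcal B_{n-2}\to\mathcal J_1\otimes\mathcal B_{n-1},
\]
and shows that the cokernel $\mathcal B_n$ is free. It then applies at every term but the first of
\[
\mathcal J_{n-1}\otimes\mathcal B_1\to\cdots\to\mathcal B_n\to0.
\]
By \eqref{e-ends}, the complex \eqref{e-kos} is exact and $\mathcal J_n$ has rank $\binom dn$. By induction, $c$ is regular.

Every nonzero element of $B_c$ has a scalar multiple in $\mathcal B$ with nonzero reduction, so $B_c$ is a domain. If $I$ is a graded one-sided ideal, the reduction of $I\cap\mathcal B$ is an ideal of the polynomial algebra with the same Hilbert function. Ascending chains of such ideals therefore stabilize, and $B_c$ is noetherian.

Finally, a generator of $\mathcal J_d$ is a nondegenerate element of $\mathcal J_k\otimes\mathcal J_{d-k}$, because its reduction is. Hence $A_c$ is a Frobenius algebra. A Koszul algebra with Frobenius dual has finite global dimension and satisfies the Gorenstein condition \cite{Sm}. As $B_c$ has polynomial growth, it is Artin--Schelter regular.
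\end{proof}

\subsection{The exceptional parameters}

\begin{proof}[Proof of Theorem~\ref{t-fam}]
By Riemann--Roch, there is $t\in K(Y)$ whose only zero on the smooth projective model of $Y$ is $s_0$. Let $e$ be the order of this zero, which is the degree of $t$.

Let $f$ be one of the functions $c_{ij}^{kl}$. It vanishes at the only point above $t=0$. Its characteristic polynomial over $K(t)$ thus gives a relation
\begin{equation}\label{e-char}
f^e+a_1(t)f^{e-1}+\dots+a_e(t)=0,\qquad a_i=P_i/Q_i,
\end{equation}
where $P_i,Q_i\in K[t]$ satisfy $P_i(0)=0$ and $Q_i(0)=1$. Replace $t$ by $t/m$ for a sufficiently divisible integer $m$. We may then assume that, for every $f$, all coefficients of the $P_i$ and $Q_i$ are algebraic integers. Put $u=1/t$.

Suppose that $u(s)$ is not an algebraic integer. Then there is a non-archimedean absolute value on $\mathbb C$ with $|t(s)|<1$. It is obtained by extending a $p$-adic one if $u(s)$ is algebraic, and the degree valuation of $\mathbb Q(u(s))$ otherwise. For this absolute value, $|Q_i(t(s))|=1$ and $|a_i(t(s))|<1$. Relation \eqref{e-char} gives $|f(s)|<1$, and $i)$ follows from Proposition~\ref{p-val}.

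For the usual absolute value, the sets $\{|u|\geq M\}$ shrink to $s_0$ as $M$ grows. Hence there are $M,L>0$ such that $\|c(s)\|\leq L|u(s)|^{-1/e}$ whenever $|u(s)|\geq M$. Choose $\gamma'\leq\gamma/L$ with $\gamma'M^{1/e}<1$. Then $c(s)$ is regular up to every weight $N\leq\gamma'|u(s)|^{1/e}$. Indeed, this follows from Theorem~\ref{t-main} if $|u(s)|\geq M$, and is vacuous otherwise. Regularity up to weight $N$ is preserved by automorphisms of $\mathbb C$ over $K$, so $ii)$ follows.

The algebraic numbers that are not integers are dense in $\mathbb C$, and $u$ is an open map. With $i)$, this gives the density statement. For the last statement we use Siegel's theorem \cite{Se}: on a curve of positive genus over a number field, a nonconstant rational function takes integral values at only finitely many rational points.
\end{proof}

\end{document}
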